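# Equality of pressures without uniform hyperbolicity constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gelfert proved that the pressure of the unstable Jacobian over hyperbolic measures is the growth rate of a sum over periodic saddles, provided the saddles have a hyperbolicity constant independent of the period. We show that this constant may decay at any subexponential rate, and that no exponential rate is allowed. For $C^\infty$ surface diffeomorphisms we then remove the constant altogether. Apart from a family growing at *half* the topological entropy, the periodic orbit sum is bounded by the positive part of the variational pressure. This gives equality of pressures in an explicit range, a periodic orbit criterion for SRB measures of large entropy, and the bound $h_{\rm top}/2$ for the growth of exponentially nondegenerate sinks, sources and elliptic points. The constant $1/2$ is optimal.

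## 1. Introduction

### Notation

Let $f$ be a diffeomorphism of a closed Riemannian manifold $M$ of dimension $d$, and let $\Lambda$ be a compact invariant set. Put
$$h=h_{\rm top}(f|\Lambda),\qquad B=\max\{2,\|Df\|_\infty,\|Df^{-1}\|_\infty\}.$$
For an ergodic measure $\mu$, let $\lambda^+(\mu)$ be the sum of its positive Lyapunov exponents and $\chi(\mu)$ the least modulus of an exponent. As in [Ge], $\mu$ is *hyperbolic* if $\chi(\mu)>0$ and there are exponents of both signs. Set
$$P(t)=\sup\{h_\mu-t\lambda^+(\mu):\ \mu\text{ hyperbolic},\ \mu(\Lambda)=1\}.$$
By an *SRB measure* we mean an ergodic measure with $h_\mu=\lambda^+(\mu)>0$.

If $f^nx=x$, let $J_n(x)\ge1$ be the product of the moduli of the eigenvalues of $Df^n_x$ outside the unit circle. For sets $E_n\subset{\rm Fix}(f^n)$ put
$${\rm gr}_t(E_n)=\limsup_{n\to\infty}\frac1n\log\sum_{x\in E_n}J_n(x)^{-t}.$$
For $\alpha,K>0$ and $0<c\le1$ we use three subsets of ${\rm Fix}(f^n)\cap\Lambda$.

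* $S_n(\alpha)$ consists of the saddles all of whose exponents have modulus at least $\alpha$.
* $S_n(\alpha,c)$ consists of the saddles such that $\|Df^k|E^s\|$ and $\|Df^{-k}|E^u\|$ are at most $c^{-1}e^{-\alpha k}$, for all $k\geq0$ and at every point of the orbit.
* $N_n(K)$ consists of the points, of any type, with $|\det(I-Df^n_x)|\ge e^{-Kn}$.

For large $n$ we have $S_n(\alpha,c)\subset S_n(\alpha)\subset N_n(K)$. Some nondegeneracy condition is necessary, since ${\rm Fix}(f^n)$ can grow superexponentially [Kal].

### Previous results

Let $f$ be $C^{1+\beta}$, and let $\Lambda$ be locally maximal and carry a hyperbolic measure. Write $\varphi^u=-\log|\det Df|_{E^u}|$. Building on Katok [Ka] and Gelfert–Wolf [GW], Gelfert [Ge, Theorem 1] proved
$$\lim_{\alpha\to0}\lim_{c\to0}{\rm gr}_1(S_n(\alpha,c))=P(1)=\sup_HP_{f|H}(\varphi^u),\tag{1}$$
where $H$ ranges over the hyperbolic subsets of $\Lambda$ of saddle type. See [SS] for related variational principles. For fixed $\alpha$ and $c$, all the orbits counted in (1) lie in one uniformly hyperbolic set. So (1) says nothing about orbits whose hyperbolicity deteriorates with the period.

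As far as I know, without further dynamical assumptions the constant $c$ has been removed only for $t=0$, on $C^\infty$ surfaces.

* Burguet [Bu2] showed that the growth rate of $S_n(\alpha)$ inside a Bowen ball tends to zero with the radius. He deduced ${\rm gr}_0(S_n(\alpha))=h$ for $\Lambda=M$ and $0<\alpha<h$.
* Liao and Tong [LT1, LT2] obtained exact asymptotics for this count.
* In [LT2] they also obtained growth rates smaller than $h$, by an unspecified amount, for two families with a fixed exponent cutoff. One consists of the sinks and sources. The other consists of the saddles whose exponents stay away from those of a unique measure of maximal entropy.
* Their key estimate bounds the growth of a family of saddles equidistributing to an *ergodic* measure $\mu$ by $(1-\omega)h_\mu$. Here $\omega$ is the mass that the limit of the unstable directions gives to the stable bundle of $\mu$.

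### New results

The first theorem strengthens (1) in its own setting.

**Theorem A.** *Let $f$ be $C^{1+\beta}$, and let $\Lambda$ be locally maximal and carry a hyperbolic measure. For every $\alpha>0$ there is $K_\alpha$ such that, for all $t\in\mathbb R$ and all sequences $c_n\in(0,1]$,*
$${\rm gr}_t(S_n(\alpha,c_n))\le P(t)+K_\alpha\limsup_{n\to\infty}\frac1n\log\frac1{c_n}.$$
*If $c_n\to0$ and $\frac1n\log c_n\to0$, then*
$$\lim_{\alpha\to0}{\rm gr}_t(S_n(\alpha,c_n))=P(t)=\sup_HP_{f|H}(t\varphi^u).$$

Our main theorem has no hyperbolicity constant at all.

**Theorem B.** *Let $f$ be a $C^\infty$ surface diffeomorphism and $\Lambda$ a compact invariant set. Let $t\ge0$ and $K,\eta>0$. There are sets $X_n\subset N_n(K)$, containing all the non-saddle points of $N_n(K)$, such that*
$${\rm gr}_0(X_n)\le \frac h2+\eta,\qquad {\rm gr}_t(N_n(K)\setminus X_n)\le\max\{P(t),0\}+\eta .$$
*In particular, for all $\alpha>0$,*
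$${\rm gr}_t(S_n(\alpha))\le\max\{P(t),\ 0,\ h/2-t\alpha\}.\tag{2}$$

**Corollary C.** *Let $f$ be a $C^\infty$ surface diffeomorphism, let $\Lambda$ be locally maximal with $h>0$, and let $K>0$.*

1. *If $t\geq 0$ and $P(t)\ge h/2$, then ${\rm gr}_t(S_n(\alpha))={\rm gr}_t(N_n(K))=P(t)$ for all $0<\alpha<P(t)$.*
2. *If $\alpha\ge h/2$ and $\Lambda$ carries an SRB measure of entropy greater than $\alpha$, then ${\rm gr}_t(S_n(\alpha))=P(t)$ for all $t\in[0,1]$.*
3. *Let $\Lambda=M$. Then $f$ has an SRB measure of entropy greater than $h/2$ if and only if ${\rm gr}_1(S_n(\alpha))=0$ for some $\alpha>h/2$.*
4. *For all $\alpha>0$, ${\rm gr}_0(N_n(K)\setminus S_n(\alpha))\le\max\{h/2,\alpha\}$.*

Part 1 applies for all $0\le t\le h/(2\lambda^+(\mu))$, where $\mu$ is any ergodic measure of maximal entropy. Part 2 at $t=1$ is Gelfert's formula with the constant $c$ deleted. Part 4 replaces the unspecified gap for sinks and sources in [LT2] by $h/2$, and needs no exponent cutoff for them.

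One step of the proof extends Burguet's upper bound to every dimension.

**Theorem D.** *Let $f$ be $C^\infty$, with $d$ arbitrary, and let $t\le0$. Then ${\rm gr}_t(N_n(K))\le\sup_\mu(h_\mu-t\lambda^+(\mu))$, the supremum being over all ergodic measures on $\Lambda$. In particular ${\rm gr}_0(N_n(K))\le h$. If $\Lambda$ is locally maximal and all its ergodic measures are hyperbolic, then $\lim_{\alpha\to0}{\rm gr}_t(S_n(\alpha))=P(t)$.*

Finally, the thresholds in Theorems A and B are sharp.

**Theorem E.** *Let $0<\theta<1/2$. On every closed surface there are a $C^\infty$ diffeomorphism, a locally maximal set $\Lambda$ with $h>0$, and a number $h_*>\theta h$ such that:*

1. *${\rm gr}_t(S_n(\alpha))\ge h_*-t\alpha$ for all $0<\alpha<h_*$ and $t\geq0$;*
2. *for every $K>0$, the non-saddle points of $N_n(K)$ have growth rate at least $h_*$;*
3. *for every $\kappa>0$, $\ \lim_{\alpha\to0}{\rm gr}_1(S_n(\alpha,e^{-\kappa n}))>0\ge P(1)$.*

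In this example $P$ is continuous, $P(0)=h$ and $P(1)\le0$. Hence $P(t)=\theta h$ for some $t\in(0,1)$, and at this $t$ the equality ${\rm gr}_t(S_n(\alpha))=P(t)$ fails for small $\alpha$. So $1/2$ cannot be lowered in Theorem B, nor in parts 1 and 4 of Corollary C. I do not know whether the term $0$ can be omitted from (2), and Theorem B gives no equality when $P(t)<0$.

### Method

We use the reparametrizations of Yomdin and Gromov [Y2, Gr]. We also use the principle of Buzzi, Crovisier and Sarig [BCS] that no entropy is created while the unstable vector fails to grow; Liao and Tong [LT2] adapted it to periodic orbits. Such a stretch of orbit is determined by its past, but on a periodic orbit this reasoning can be circular.

The new observation is that in dimension two the stretch and a suitable piece of its past determine *each other*. Then either the orbit can be cut at a time that breaks the circularity, or it is covered by such pairs. In the second case half of the orbit determines the whole.

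## 2. Results used

**(R) Ruelle's inequality.** We have $h_\mu\le\lambda^+(\mu)$. On a surface, applying this to $f$ and $f^{-1}$ shows that an ergodic measure with $h_\mu>0$ is hyperbolic, with $\chi(\mu)\ge h_\mu$.

**(K) Katok's horseshoe theorem** ([Ka], in the form of [ACW, Theorem 3.3]). Let $f$ be $C^{1+\beta}$, let $\mu$ be hyperbolic with distinct exponents $\chi_i$, and let $\delta>0$. The $\delta$-neighbourhood of ${\rm supp}\,\mu$ contains a hyperbolic basic set $H$, possibly a periodic orbit, with $h_{\rm top}(f|H)>h_\mu-\delta$. It has an invariant splitting $\bigoplus E_i$, where $\dim E_i$ is the multiplicity of $\chi_i$. For some $m$, all unit vectors $v\in E_i$ satisfy $|\frac1m\log|Df^mv|-\chi_i|\le\delta$.

Suppose $\Lambda$ is locally maximal and carries $\mu$. Then $H\subset\Lambda$ for small $\delta$. The periodic points of $H$ grow at the rate $h_{\rm top}(f|H)$, so for all real $t$
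$$\lim_{c\to0}{\rm gr}_t(S_n(\alpha,c))\ge h_\mu-t\lambda^+(\mu)\qquad\text{if }0<\alpha<\chi(\mu).\tag{3}$$
Together with the variational principle on hyperbolic sets, (K) also gives $P(t)=\sup_HP_{f|H}(t\varphi^u)$.

**(A) The algebraic lemma** [Gr, PW, Bu1]. Let $Q=(0,1)^d$ and $\|\psi\|_r=\max_{1\le s\le r}\sup_Q\|D^s\psi\|$. A semialgebraic subset of a unit cube, of dimension at most $d$, is the union of the images of boundedly many $C^r$ maps $\psi$ defined on $Q$ with $\|\psi\|_r\le1$. The bound depends only on $r$, the dimensions, and the number and degrees of the defining polynomials.

**(V) Variational inequalities.** Let $T$ be a continuous map of a compact metric space, and let $\varepsilon>0$. The quantity
$$\limsup_{n\to\infty}\frac1n\log\sup\Big\{\sum_{x\in E}e^{\phi_n(x)}:E\text{ is }(n,\varepsilon)\text{-separated}\Big\}$$
is at most $\sup_\mu(h_\mu+\lim\frac1n\int\phi_n\,d\mu)$, over ergodic $\mu$, in each of two cases:

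* $\phi_n$ are the Birkhoff sums of a bounded upper semicontinuous function [Ke, §4.4];
* $(\phi_n)$ is a subadditive sequence of continuous functions and $T$ has finite entropy [CFH].

**(S) An SRB criterion** [BCS, §1.5]. Let $f$ be a $C^\infty$ surface diffeomorphism and $a>0$. If $\sup\{h_\mu-\lambda^+(\mu):\mu\text{ ergodic},\ h_\mu\ge a\}=0$, then $f$ has an SRB measure of entropy at least $a$. We use this only for part 3 of Corollary C.

## 3. Proof of Theorem A

We make Katok's construction quantitative, grouping nearby Pesin charts as in [Sa]. Constants $C,K_0,K_\alpha$ depend only on $f$ and $\alpha$. Let $n$ be large, $c=c_n$ and $S=S_n(\alpha,c)$. This is a finite invariant set.

**Charts.** Let $x\in S$, $v=v^u+v^s\in T_xM$ and $k=\lceil\alpha^{-1}\log(2/c)\rceil$. Then
$$B^k|v|\ge|Df^kv|\ge2|v^u|-\tfrac12|v^s|\ge\tfrac32|v^u|-\tfrac12|v|.$$
So the projections onto $E^u_x$ and $E^s_x$ have norm at most $2B^k$.

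On $E^s_x$ define $\|v\|_x^2=\sum_{j\ge0}e^{\alpha j}|Df^jv|^2$. On $E^u_x$ use the same formula with $f^{-1}$. In both cases $|v|\le\|v\|_x\le Cc^{-1}|v|$. Choose a linear map $L_x:\mathbb R^u\times\mathbb R^s\to E^u_x\oplus E^s_x$ that is isometric on each factor for these norms, and give the product the maximum norm. For a suitable $K_0\ge1$,
$$\|L_x\|\le2,\qquad\|L_x^{-1}\|\le\Delta:=(n/c)^{K_0}.$$
Moreover $A_x:=L_{fx}^{-1}Df_xL_x=A^u_x\oplus A^s_x$, with $\|A^s_x\|,\|(A^u_x)^{-1}\|\le e^{-\alpha/2}$. Put
$$\Psi_x=\exp_x\circ L_x,\qquad\rho=\Delta^{-3/\beta},\qquad\delta=\rho\Delta^{-4}.$$

The pairs $(x,L_x)$ lie in a fixed compact subset of a manifold of dimension $d+d^2$. Hence we can split $S$ into at most $C\delta^{-d-d^2}\le(n/c)^{K_\alpha}$ classes such that, within a class, the index is constant and the pairs are $\delta$-close.

Suppose $fx$ and $y$ are in the same class. On the ball of radius $\rho$ we have $\Psi_y^{-1}f\Psi_x=A_x+R$, where
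$$|R(0)|\le C\Delta\delta,\qquad\|DR\|\le C(\Delta\rho^\beta+\Delta^2\delta)\le1/\Delta.\tag{4}$$
The term $\Delta\rho^\beta$ comes from the Hölder continuity of $Df$. The term $\Delta^2\delta$ comes from replacing $\Psi_{fx}^{-1}$ by $\Psi_y^{-1}$.

**Shadowing.** Fix a class $F$. For $\omega\in F^{\mathbb Z}$ put $x_{in+j}=f^j\omega_i$, $0\le j<n$. Write $A_j+R_j$ for the map $\Psi_{x_{j+1}}^{-1}f\Psi_{x_j}$. A sequence $(z_j)$ with $|z_j|\le\rho$ is an orbit of these maps exactly when it is fixed by the operator $z\mapsto\tilde z$ given by
$$\tilde z^s_j=A^s_{j-1}z^s_{j-1}+R^s_{j-1}(z_{j-1}),\qquad\tilde z^u_j=(A^u_j)^{-1}\big(z^u_{j+1}-R^u_j(z_j)\big).$$
By (4), this operator has Lipschitz constant at most $e^{-\alpha/2}+1/\Delta<1$ in the supremum norm. It moves $0$ by at most $C\Delta\delta$, which is much smaller than $\rho$. So it has a unique fixed point, and this point has norm at most $C\Delta\delta$.

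Put $\pi(\omega)=\Psi_{x_0}(z_0)$. By uniqueness, $\pi$ is continuous and intertwines the shift with $f^n$. By local maximality, its image lies in $\Lambda$.

The map $\pi$ is injective. Indeed, let $\pi\omega=\pi\omega'$, and put $p=\omega_i$, $q=\omega_i'$. Then $d(f^jp,f^jq)\le C\Delta\delta$ for $0\le j<n$, and hence for all $j$. In the charts along the orbit of $p$, the orbit of $q$ has size at most $C\Delta^2\delta\le\rho$. Uniqueness for the constant sequence $(\dots,p,p,\dots)$ gives $p=q$.

**Pressure.** By (4) and the cone criterion, the orbit of $\pi(\omega)$ is uniformly hyperbolic. In the charts, its unstable spaces are graphs over $\mathbb R^u$ of linear maps of norm at most $1$. Projected to $\mathbb R^u$, the derivative on these spaces is $A^u_j+O(1/\Delta)$. Its determinant therefore has modulus $|\det A^u_j|e^{O(1/n)}$. The product of the numbers $|\det A^u_j|$ over the block of $\omega_i$ is $J_n(\omega_i)$.

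Let $\nu$ be the Bernoulli measure on $F^{\mathbb Z}$ with weights $w_p$ proportional to $J_n(p)^{-t}$. The measure $\mu=\frac1n\sum_{j=0}^{n-1}f^j_*\pi_*\nu$ is ergodic and hyperbolic, and
$$h_\mu=-\frac1n\sum_p w_p\log w_p,\qquad\lambda^+(\mu)=\frac1n\sum_p w_p\log J_n(p)+O(1/n).$$
Hence $\sum_{p\in F}J_n(p)^{-t}\le e^{nP(t)+C|t|}$. Summing over the classes proves the inequality in Theorem A.

If $c_n\to0$, then for each fixed $c$ we have $S_n(\alpha,c)\subset S_n(\alpha,c_n)$ for large $n$. The stated equalities now follow from (3) and the sentence after it. ∎

## 4. Orbit segments that cost no entropy

In this section $f$ is $C^\infty$ and $d$ is arbitrary. Theorems B and D do not depend on the metric. We therefore embed $M$ in some $\mathbb R^{d'}$ and use the induced metric and Euclidean distances.

Time intervals have integer endpoints. For $v\in T_xM$ and a set $I$ of times, write
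$$v_j=Df^j_xv,\qquad|v|_I=\sup_{j\in I\cap\mathbb Z}|v_j|.$$
Given $\varepsilon>0$, a set $Z\subset M$ is *small on $I$* if ${\rm diam}\,f^jZ\le\varepsilon$ for all integers $j\in I$.

A *contraction* is a $C^r$ map $\vartheta:Q\to Q$ such that $\|\psi\circ\vartheta\|_r\le\|\psi\|_r$ for all $\psi$. In particular $\|D\vartheta\|\le1$. By the chain rule, every $\vartheta$ with $\|\vartheta\|_r$ small enough is a contraction.

To *subdivide by the factor $A\ge1$* means to precompose with at most $(3A)^d$ homotheties $Q\to Q$ of ratio $1/A$ whose images cover $Q$. This divides derivatives of order $s$ by $A^s$.

**Lemma 1.** *For $r\ge2$ there is $C_r=C(r,d,d')$ with the following property. Let $\psi:Q\to\mathbb R^{d'}$ satisfy $\|\psi\|_r\le A$, where $A\ge1$. Let $X\subset Q$, and suppose that either ${\rm diam}\,\psi(X)\le1$, or $\|D\psi\|\le1$ on $X$. Then $X$ is covered by the images of at most $C_rA^{d/r}$ contractions $\vartheta$ with $\|\psi\circ\vartheta\|_r\le1$.*

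*Proof.* Here "bounded" means bounded in terms of $r,d,d'$. After subdividing by $A^{1/r}$ we may assume $\|D^r\psi\|\le1$; the hypothesis on $X$ persists. Let $T$ be the Taylor polynomial of $\psi$ of degree $r-1$ at the centre of $Q$. Then $\psi-T$ and its derivatives up to order $r$ are bounded.

We claim that $T(X)$ is covered by boundedly many open unit cubes. This is clear in the first case. In the second case $X$ lies in the semialgebraic set $Y=\{z\in Q:\sum_i|\partial_iT(z)|^2\le C\}$, with $C$ bounded. By (A), $Y$ is the union of the images of boundedly many maps $\phi:Q\to Y$ with $\|D\phi\|\le1$. Each $T\circ\phi$ has bounded derivative, so its image has bounded diameter. This proves the claim.

For each of these cubes $U$, apply (A) to the graph $\{(z,T(z)):z\in Q,\ T(z)\in U\}$. We obtain boundedly many maps $\vartheta$ whose images cover $X$, with $\|\vartheta\|_r\le1$ and $\|T\circ\vartheta\|_r\le1$. Then $\|\psi\circ\vartheta\|_r$ is bounded. A last subdivision by a bounded factor finishes the proof. ∎

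**Proposition 2.** *Let $\eta,K>0$ and $\Gamma\ge1$. For every sufficiently small $\varepsilon$ there is $C\geq1$ with the following property. Let $(p_1,b_1],\dots,(p_k,b_k]$ be disjoint subintervals of $(0,n]$, where $k\ge0$. Let $Z\subset M$ be small on the rest of $[0,n]$, and suppose that*
$$|v|_{[p_i,b_i]}\le\Gamma|v|_{[0,p_i]}\qquad\text{for all }i,\ x\in Z,\ v\in T_xM.\tag{5}$$
*Then:*

(a) *$Z$ is a union of at most $C^{k+1}e^{\eta n}$ sets that are small on $[0,n]$;*

(b) *$\#(Z\cap N_n(K))\le C^{k+1}e^{\eta n}$.*

*Proof.* **Constants.** Put $G(y)=f^ny-y\in\mathbb R^{d'}$. For $x\in N_n(K)$, the least singular value of $Df^n_x-I$ is at least $e^{-Kn}(2B^n)^{1-d}$. The second derivatives of $f^n$ grow at most exponentially in $n$. By Taylor's formula there is therefore $K_1=K_1(f,K)>0$, with $e^{-2K_1}$ less than the injectivity radius, such that
$$|G(\exp_xu)|\ge3e^{-K_1n}|u|\qquad\text{for }x\in N_n(K),\ |u|\le e^{-2K_1n}.\tag{6}$$
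Choose $r\ge2$ with $\frac dr(\log B+3K_1)\le\eta/2$. Then choose $m$ with $2^dC_r\le e^{\eta m/2}$.

For small $\varepsilon$, every $\sigma:Q\to M$ satisfies
$$\|\sigma\|_r\le\varepsilon\ \Longrightarrow\ \|f^j\sigma\|_r\le2B^m\varepsilon\quad(0\le j\le m).\tag{7}$$
To see this, extend $f^j$ to a neighbourhood of $M$ by the nearest point projection. In the chain rule for $D^s(f^j\sigma)$, every term other than $Df^j\cdot D^s\sigma$ is $O(\varepsilon^2)$.

**Charts.** For each $q\geq0$ with $qm\le n$ we construct a family of maps $\sigma:Q\to M$ whose images cover $Z$ and which satisfy
$$\|f^{lm}\sigma\|_r\le\varepsilon\qquad(0\le l\le q).$$
For $q=0$, take a fixed finite family covering $M$.

Suppose stage $q$ is done and $j=(q+1)m\le n$. By (7), $\|f^l\sigma\|_r\le2B^m\varepsilon$ for all $0\le l\le j$. If $j$ is the first multiple of $m$ in some $(p_i,b_i]$, we first subdivide by $2\Gamma B^m$. This gives
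$$\|D(f^l\sigma)\|\le\varepsilon/\Gamma\qquad(0\le l\le p_i),\tag{8}$$
and (8) survives all later contractions.

Now put $\psi=\varepsilon^{-1}f^j\sigma$ and $X=\sigma^{-1}Z$. If $j$ lies in none of the intervals, then ${\rm diam}\,\psi(X)\le1$. If $j\in(p_i,b_i]$, then (5) and (8) give $\|D\psi\|\le1$ on $X$. In both cases Lemma 1 applies with $A=2B^m$. Replacing $\sigma$ by the maps $\sigma\circ\vartheta$ completes stage $q+1$. It multiplies the number of maps by at most $e^{\eta m/2}B^{md/r}$.

After the last stage, subdivide by $2\sqrt dB^m$. We obtain at most $C^{k+1}e^{\eta n/2}B^{nd/r}$ maps whose images cover $Z$, with $\|f^j\sigma\|_r\le\varepsilon/\sqrt d$ for all $0\le j\le n$. This proves (a).

**Periodic points.** We use polynomial approximation, in the spirit of [AM, Y1]. Put $\delta=e^{-3K_1n}$ and subdivide each $\sigma$ by a suitable constant times $\delta^{-1/r}$. Then $G\circ\sigma$ is uniformly within $\delta$ of a polynomial $T$ of degree less than $r$.

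The zeros of $G\circ\sigma$ lie in $\{z\in Q:|T(z)|\le\delta\}$. By (A), this set is a union of boundedly many connected sets. The image of each one under $\sigma$ is a connected set on which $|G|\le2\delta$.

Suppose such an image contains $x\in N_n(K)$. By (6), it cannot meet the geodesic sphere of radius $e^{-2K_1n}$ about $x$. So it lies inside that sphere, where $x$ is the only zero of $G$. Thus each map obtained in (a) accounts for at most a constant times $e^{3K_1nd/r}$ points of $N_n(K)$. The choice of $r$ gives (b). ∎

**Proof of Theorem D.** By (b) with $k=0$, a set that is small on $[0,n]$ contains at most $Ce^{\eta n}$ points of $N_n(K)$.

Choose points of $N_n(K)$ successively. Each time take a remaining point with the largest $J_n$, and delete its closed Bowen ball of radius $\varepsilon/2$. This yields an $(n,\varepsilon/2)$-separated set $E$ with
$$\sum_{x\in N_n(K)}J_n(x)^{|t|}\le Ce^{\eta n}\sum_{x\in E}\max_{0\le i\le d}\|\wedge^iDf^n_x\|^{|t|}.$$
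The subadditive case of (V) gives the upper bound. The last assertion then follows from (3). ∎

## 5. Balanced intervals

From now on $d=2$ and $\Gamma=4B$. A triple of integers $a\le p\le b$ is *balanced at $x$* if
$$\Gamma^{-1}|u|_{[a,p]}\le|u|_{[p,b]}\le\Gamma|u|_{[a,p]}\qquad\text{for all }u\in T_xM.$$
By Proposition 2(a) for $f$ and $f^{-1}$, either side of a balanced triple determines the other at negligible cost.

**Lemma 3.** *Let $a\le p\le b$. Let $v,w\in T_xM$ be such that $v_p,w_p$ are orthonormal and $|v|_{[a,b]}=1$. Consider the conditions*
$$\text{(i)}\ \ |w|_{[p,b]}\le B|w|_{[a,p]},\qquad\qquad\text{(ii)}\ \ |w|_{[a,p]}\le B|w|_{[p,b]}.$$

(a) *If both hold, then $(a,p,b)$ is balanced.*

(b) *Suppose $b-a\ge n$. Suppose also that (i) holds or $a\le p-n$, and that (ii) holds or $b\ge p+n$. Then some triple $(s,p,s+n)$ is balanced.*

*Proof.* Let $u=\xi v+\zeta w$, and let $I$ be an interval with $p\in I\subset[a,b]$. Looking at time $p$ gives $|\xi|\le|u|_I$. Hence $|\zeta||w|_I\le|u|_I+|\xi|\le2|u|_I$. It follows that
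$$\tfrac12\max\{|\xi|,|\zeta||w|_I\}\le|u|_I\le2\max\{|\xi|,|\zeta||w|_I\}.$$
Taking $I=[a,p]$ and $I=[p,b]$ proves (a).

For (b), let $s$ run from $s_0=\max\{a,p-n\}$ to $s_1=\min\{p,b-n\}\ge s_0$, and put
$$\varrho(s)=|w|_{[s,p]}/|w|_{[p,s+n]}.$$
The hypotheses give $\varrho(s_0)\ge1/B$ and $\varrho(s_1)\le B$. Also $\varrho(s+1)\ge B^{-2}\varrho(s)$. So the first $s$ with $\varrho(s)\le B$ satisfies $\varrho(s)\ge1/B$, and (a) applies. ∎

Let $f^nx=x$ and $1\le L\le n$. Translation by $n$ preserves balanced triples. Call $x$ *$L$-covered* if there are at most $n/L$ balanced triples $(a,p,b)$, each with $b-a\le n$, whose real intervals $[a,b]$ cover the circle $\mathbb R/n\mathbb Z$.

Suppose $x$ is a saddle and $0\ne v\in E^u_x$. A time $p$ is a *record* if $|v_p|\ge|v_j|$ for all $j\le p$. Since $|v_j|\to0$ as $j\to-\infty$, records exist, and they form an $n$-periodic set.

A *gap* is a maximal interval $(p,b]$ of non-record times, and its length is $b-p$. Then $p$ and $b+1$ are records, so
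$$|v|_{(-\infty,b]}=|v_p|\le B|v_b|.\tag{9}$$

**Lemma 4.** *If $x\in{\rm Fix}(f^n)$ is not $L$-covered, then $x$ is a saddle. Moreover there is an integer $s$ such that every gap $(p,b]$ of length at least $L$ that meets $(s,s+n]$ is contained in $(s,s+n]$ and satisfies*
$$|u|_{[p,b]}\le\Gamma|u|_{[s,p]}\qquad\text{for all }u\in T_xM.$$

*Proof.* A single balanced triple of length $n$ makes $x$ $L$-covered. We first find such a triple for every non-saddle.

*An eigenvalue of modulus one.* There is a nonempty compact set $Y\subset T_xM\setminus\{0\}$ with $Df^n_xY=Y$, namely a pair of points or an ellipse. The function $(v,j)\mapsto|v_j|$ attains its maximum over $Y\times\mathbb Z$ at some $(v,p)$. Normalize $v$ and apply Lemma 3(b) with $a=p-n$ and $b=p+n$.

*A sink.* The covectors $u\mapsto\langle z,u_j\rangle$, with $j\ge0$, $z\in T_{f^jx}M$ and $|z|\le1$, form a compact set. Choose two of them, $\xi$ and $\xi'$, that maximize $|\xi\wedge\xi'|$. Let $a\le p$ be their respective times.

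By Cramer's rule, every covector in the set is a combination of $\xi$ and $\xi'$ with coefficients in $[-1,1]$. Hence
$$|u|_{[0,\infty)}\le|\xi(u)|+|\xi'(u)|\qquad\text{for all }u.$$
For $v\in\ker\xi$ with $|v_p|=1$, this gives $|v|_{[0,\infty)}=1$. For every $w$, it gives $|w|_{[0,\infty)}\le2|w|_{[a,p]}$, so (i) holds. Apply Lemma 3(b) with $b=p+n$.

*A source.* Apply the previous case to $f^{-1}$.

So $x$ is a saddle. Let $(p,b]$ be a gap of length at least $L$. Normalize $v\in E^u_x$ so that $|v_p|=1$, and choose $w$ with $v_p,w_p$ orthonormal. Since $w\notin E^u_x$, we have $|w_j|\to\infty$ as $j\to-\infty$.

Let $a\le p$ be the largest integer with $|w|_{[a,p]}\ge|w|_{[p,b]}$. Then (i) and (ii) hold, and $|v|_{[a,b]}=1$ by (9). So $(a,p,b)$ is balanced. Also $b-a<n$, since otherwise Lemma 3(b) would make $x$ $L$-covered.

The triples obtained in this way form an $n$-periodic family, with at most $n/L$ members per period. Their intervals therefore do not cover $\mathbb R$. So for some integer $s$ they all miss the real intervals $(s,s+1)$ and $(s+n,s+n+1)$. If a gap $(p,b]$ of length at least $L$ meets $(s,s+n]$, then $[a,b]\subset[s+1,s+n]$, and the conclusion follows. ∎

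**Proposition 5.** *Let $\eta,K>0$. If $L$ is large enough, then for all large $n$ at most $e^{(h/2+6\eta)n}$ points of $N_n(K)$ are $L$-covered.*

*Proof.* Take $\varepsilon$ and $C$ from Proposition 2, valid for both $f$ and $f^{-1}$. Enlarge $C$ so that, for every $\ell\geq0$, the set $\Lambda$ is a union of at most $Ce^{(h+\eta)\ell}$ sets that are small on $[0,\ell]$.

For each $L$-covered point choose a covering family $(a_i,p_i,b_i)_{1\le i\le k}$ that is minimal under inclusion, with $k\le n/L$ and $0\le a_i<n$. No arc of the cover contains another, and each point of the circle lies in at most two arcs. Hence the $a_i$ are distinct and $\sum(b_i-a_i)\le2n$.

The family is determined by the set $\{a_i\}$ and the $2k$ numbers $p_i-a_i$ and $b_i-p_i$. So the number of possible families is at most
$$\sum_{k\le n/L}\binom nk\binom{2n+2k}{2k}\le e^{\eta n},\tag{10}$$
provided $L$, and then $n$, is large.

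Fix a family, and let $Z$ be the set of points of $N_n(K)$ for which it was chosen. Put $U_0=\emptyset$ and $U_i=U_{i-1}\cup([a_i,b_i]+n\mathbb Z)\subset\mathbb R$. By minimality, $I_i=[a_i,b_i]\setminus U_{i-1}$ is an interval. The lengths $\ell_i$ of the intervals $I_i$ add up to $n$.

Suppose $Z$ has been split into pieces that are small on $U_{i-1}$. One of the intervals $I_i\cap[a_i,p_i]$ and $I_i\cap[p_i,b_i]$ has length at most $\ell_i/2$. Split each piece into at most $Ce^{(h+\eta)\ell_i/2}$ pieces that are also small on that interval. The new pieces are small on all of $[a_i,p_i]$, or on all of $[p_i,b_i]$.

The triple is balanced at every point of $Z$. So Proposition 2(a) applies, either to $f$ with time origin $a_i$, or to $f^{-1}$ with time origin $b_i$. It splits each piece into at most $C^2e^{\eta(b_i-a_i)}$ pieces that are small on $[a_i,b_i]$. By periodicity they are small on $U_i$.

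After $k$ steps the pieces are small at all times. By Proposition 2(b), each has at most $Ce^{\eta n}$ points. Thus
$$\#Z\le C^{3k+1}e^{(h+\eta)n/2+3\eta n}.$$
For large $L$ and $n$ we have $C^{3k+1}\le e^{\eta n}$. Together with (10), this proves the proposition. ∎

## 6. Proofs of Theorem B and Corollary C

Fix $t\ge0$ and $K,\eta>0$, and take $\varepsilon$ and $C$ from Proposition 2. Put
$$P^+=\max\{P(t),0\},\qquad A=h+t\log B.$$
Let $\hat\Lambda$ be the unit tangent bundle over $\Lambda$. Define $\hat f(x,v)=(fx,v_1/|v_1|)$ and $\varphi(x,v)=\log|v_1|$. For $L\ge1$ put
$$G_L=\{(x,v)\in\hat\Lambda:|v|_{(-\infty,0]}\le B^L\},\qquad\Phi_L=-t\varphi-A\,\mathbf 1_{\hat\Lambda\setminus G_L},$$
$$W^L_\ell(x)=\sup_{|v|=1}\exp\sum_{j=0}^{\ell-1}\Phi_L(\hat f^j(x,v)).$$
The set $G_L$ is closed, so $\Phi_L$ is upper semicontinuous.

**Lemma 6.** *There is $C_L\ge1$ such that, for every $\ell\ge0$, the set $\Lambda$ has a finite partition $\mathcal A^L_\ell$ into sets small on $[0,\ell]$, with*
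$$\sum_{Y\in\mathcal A^L_\ell}\sup_YW^L_\ell\le C_Le^{(P^++\eta)\ell}.$$

*Proof.* Let $\hat\mu$ be ergodic for $\hat f$, with projection $\mu$. The fibres are circles mapped homeomorphically, so they carry no entropy and $h_{\hat\mu}=h_\mu$ by [LW]. The number $\int\varphi\,d\hat\mu$ is a Lyapunov exponent of $\mu$. We claim that
$$h_{\hat\mu}+\int\Phi_L\,d\hat\mu\le P^+.$$

If $\hat\mu(G_L)=0$, the left side is at most $h+t\log B-A=0$.

If $\hat\mu(G_L)>0$, Birkhoff's theorem for $\hat f^{-1}$ gives $\int\varphi\,d\hat\mu\ge0$. When $h_\mu=0$, the left side is again at most $0$. When $h_\mu>0$, the measure $\mu$ is hyperbolic by (R), so $\int\varphi\,d\hat\mu=\lambda^+(\mu)$. The left side is then at most $P(t)$. This proves the claim.

Choose points of $\Lambda$ successively. Each time take a remaining point at which $W^L_\ell$ is at least half its supremum over the remaining set. Remove its closed Bowen ball of radius $\varepsilon/2$ for the times $[0,\ell]$.

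The removed sets form a finite partition, and the chosen points are $(\ell+1,\varepsilon/2)$-separated. So are any lifts of these points to $\hat\Lambda$, for a metric that makes the projection $1$-Lipschitz. The bound now follows from the claim and (V). ∎

**Proof of Theorem B.** Choose $L_1$ for which Proposition 5 and (10) hold. For large $n$, let $X_n$ be the set of $L_1$-covered points of $N_n(K)$. For the finitely many other $n$, put $X_n=N_n(K)$. By Lemma 4, $X_n$ contains the non-saddles. By Proposition 5, ${\rm gr}_0(X_n)\le h/2+6\eta$.

*Choice of a scale.* Let $q=\lceil1/\eta\rceil$. Choose $L_1<L_2<\dots<L_{q+1}$ so that
$$B^tC\,C_{L_i}\le e^{\eta L_{i+1}}\qquad(1\le i\le q).\tag{11}$$
Let $n\ge L_{q+1}$ and $x\in N_n(K)\setminus X_n$. For some $i\le q$, the gaps of $x$ with length in $[L_i,L_{i+1})$ contain at most $\eta n$ times per period. Call these gaps *medium*, the shorter ones *short*, and the longer ones *long*.

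The point $x$ is not $L_{i+1}$-covered, so Lemma 4 gives a time $s$. Replacing $x$ by $f^sx$ changes neither $J_n$ nor membership in $N_n(K)$. At the cost of a factor $qn$ in the sum, we may therefore fix $i$ and assume $s=0$. Write $L=L_i$.

Let $(p_1,b_1],\dots,(p_k,b_k]$ be the long gaps in $(0,n]$, in increasing order. Then $k\le n/L_{i+1}$. By (10) there are at most $e^{\eta n}$ possibilities for these intervals, and we fix one. Put $b_0=0$, $p_{k+1}=n$ and $\ell_l=p_{l+1}-b_l$ for $0\le l\le k$.

*The weight of a point.* Let $v\in E^u_x$ be a unit vector. By (9),
$$J_n(x)=|v_n|\ge B^{-k}\prod_{l=0}^k\frac{|v_{p_{l+1}}|}{|v_{b_l}|}.$$
Consider a time $j\in[b_l,p_{l+1})$ that is not in a medium gap. Then $j$ is a record, or lies in a short gap, or is the last time of a long gap. In each case $\hat f^j(x,v)\in G_L$; in the last two cases this follows from (9). So the penalty in $\Phi_L$ is paid at most $\eta n$ times on these intervals, and
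$$J_n(x)^{-t}\le B^{tk}e^{A\eta n}\prod_{l=0}^kW^L_{\ell_l}(f^{b_l}x).\tag{12}$$

*Summation.* Fix $Y_l\in\mathcal A^L_{\ell_l}$ for $0\le l\le k$. Let $Z$ be the set of points under consideration with $f^{b_l}x\in Y_l$ for all $l$. This set is small on the part of $[0,n]$ outside the long gaps, and it satisfies (5) by Lemma 4. Proposition 2(b) gives $\#Z\le C^{k+1}e^{\eta n}$.

Sum (12) over $Z$ and over all choices of the $Y_l$. By Lemma 6, and since $P^+\ge0$ and $\sum\ell_l\le n$, the result is at most
$$(B^tC\,C_L)^{k+1}e^{(P^++(A+2)\eta)n}.$$
By (11), the first factor is $O(e^{\eta n})$. Including the factor $qne^{\eta n}$, we obtain
$${\rm gr}_t(N_n(K)\setminus X_n)\le P^++(A+4)\eta.$$
Since $A$ does not depend on $\eta$, this proves the two estimates after renaming $\eta$. Inequality (2) follows, because $J_n\ge e^{\alpha n}$ on $S_n(\alpha)$. ∎

**Proof of Corollary C.**

*Part 1.* Since $J_n\ge1$, Theorem B gives ${\rm gr}_t(N_n(K))\le\max\{P(t),h/2\}=P(t)$. A measure with $h_\mu-t\lambda^+(\mu)>\alpha$ has $\chi(\mu)\ge h_\mu>\alpha$. So (3) gives ${\rm gr}_t(S_n(\alpha))\ge P(t)$.

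*Part 2.* The SRB measure gives $P(t)\ge(1-t)\alpha\ge\max\{0,h/2-t\alpha\}$, and the first inequality is strict for $t<1$. Hence (2) gives the upper bound.

For the lower bound at $t=1$, apply (3) to the SRB measure and note that $P(1)=0$. For $t<1$, every measure that nearly attains $P(t)$ satisfies
$$(1-t)h_\mu\ge h_\mu-t\lambda^+(\mu)>(1-t)\alpha.$$
So $\chi(\mu)\geq h_\mu>\alpha$, and (3) applies.

*Part 3.* One direction is part 2. Conversely, let ${\rm gr}_1(S_n(\alpha))=0$ with $\alpha>h/2$, and fix $a\in(h/2,\alpha)$. For $0\le t<1$, the bound $J_n\ge e^{\alpha n}$ gives
$${\rm gr}_t(S_n(\alpha))\ge(1-t)\alpha>\max\{0,h/2-t\alpha\}.$$
So $P(t)\ge(1-t)\alpha$ by (2). Choose a hyperbolic measure $\mu_t$ with $h_{\mu_t}-t\lambda^+(\mu_t)>(1-t)a$. By (R),
$$h_{\mu_t}>a,\qquad 0\ge h_{\mu_t}-\lambda^+(\mu_t)\ge-(1-t)\log B.$$
Let $t\to1$ and apply (S).

*Part 4.* Apply Theorem B with $t=1$, where $P(1)\le0$. The non-saddles, together with the saddles with $J_n<e^{\alpha n}$, then have growth rate at most $\max\{h/2,\alpha\}$. For the saddles with stable exponent greater than $-\alpha$, apply the same argument to $f^{-1}$, with $K+2\log B$ in place of $K$. ∎

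## 7. Proof of Theorem E

We attach to an affine horseshoe a branch that turns unstable lines into stable lines. An orbit passing through this branch repeats its last word backwards.

**The map.** Let $k$ be large, $\lambda=10k$, $h_*=\frac12\log k$ and $I=[-10,10]$. For $1\le i\le k$ put
$$g_i(\xi)=3+\frac{6(i-1)}k+\frac\xi\lambda.$$
The intervals $g_i(I)$ are disjoint and lie in $[2.5,9.5]$. Define
$$f_i(g_i(\xi),y)=(\xi,g_i(y))\quad\text{on }V_i=g_i(I)\times I,$$
$$f_0(x,y)=(y+\phi(x),-x)\quad\text{on }V_0=[-2,2]\times I.$$

To define $\phi$, let $(\gamma_m)_{m\ge1}$ be a dense sequence in $(0,h_*)$. Put $z_m=1/m$ and $\tau_m=2\cosh((m+1)\gamma_m)$. Let $\zeta$ be a smooth function supported in $[-1,1]$ and equal to $1$ near $0$. Let $\phi_0$ be a smooth function that vanishes on $[-3/2,3/2]$ and has $\phi_0(\pm2)=30$. Set
$$\phi(x)=\phi_0(x)+\sum_{m\ge1}\zeta\big(10m^2(x-z_m)\big)\,\lambda^{-m}\big(2z_m+\tau_m(x-z_m)\big).$$
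The summands have disjoint supports. Since $\lambda^{-m}\tau_m\le2\cdot10^{-m}$, the series converges in every $C^r$ norm, with bounds independent of $k$. We have
$$\phi(z_m)=2\lambda^{-m}z_m,\qquad\phi'(z_m)=\lambda^{-m}\tau_m,\qquad\phi(0)=\phi'(0)=0.$$

The maps $f_0,\dots,f_k$ have Jacobian $1$, disjoint domains and disjoint images. By the disc theorem they extend to a compactly supported $C^\infty$ diffeomorphism $f$ of the plane. We place it in a chart of the given surface.

Let $V=\bigcup_iV_i$ and $\Lambda=\bigcap_{n\in\mathbb Z}f^nV$. The horizontal sides of the rectangles miss $f(V)$, and their vertical sides are mapped outside $V$. So $\Lambda\subset{\rm int}\,V$, and $\Lambda$ is locally maximal.

For large $k$ we have $\|Df^{\pm1}\|\le\lambda$ on $\Lambda$, in the Euclidean metric. The horseshoe formed by $f_1,\dots,f_k$ and Ruelle's inequality give
$$\log k\le h\le\log(10k).$$
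Thus $h_*>\theta h$ for large $k$.

**The orbits.** For a word $w=w_1\cdots w_m\in\{1,\dots,k\}^m$, let $\bar w$ be the reversed word. Put $g_w=g_{w_1}\circ\dots\circ g_{w_m}$, an affine map of slope $\lambda^{-m}$. Then
$$f^m(g_w(\xi),y)=(\xi,g_{\bar w}(y))\qquad(\xi,y\in I).$$
Let $z$ be either $z_m$ or $0$, so that $\phi(z)=2\lambda^{-m}z$. Put $x_w=(z,g_w(-z))\in V_0$. Then
$$f(x_w)=(g_w(z),-z),\qquad f^{m+1}(x_w)=x_{\bar w}.$$
So the $k^m$ distinct points $x_w$ lie in $\Lambda$ and are fixed by $f^{2m+2}$. For every $w$,
$$Df^{m+1}_{x_w}=\begin{pmatrix}\lambda^m\phi'(z)&\lambda^m\\-\lambda^{-m}&0\end{pmatrix}.$$

**Part 1.** For $z=z_m$ this matrix has determinant $1$ and trace $\tau_m$. So $x_w$ is a saddle with exponents $\pm\gamma_m$. Let $m\to\infty$ along a subsequence on which $\gamma_m$ decreases to $\alpha$. This gives ${\rm gr}_t(S_n(\alpha))\ge h_*-t\alpha$.

**Part 2.** For $z=0$ we have $Df^{2m+2}_{x_w}=-{\rm Id}$. So these $k^m$ points are non-saddles, and they belong to $N_{2m+2}(K)$.

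**Part 3.** Let $z=z_m$, with $\gamma_m\ge\alpha$. Write $j\ge0$ as a multiple of $2m+2$ plus a remainder. Since $e^\alpha\le\lambda$, at every point of the orbit of $x_w$ we get
$$\|Df^j|E^s\|,\ \|Df^{-j}|E^u\|\le\lambda^{2(2m+2)}e^{-\alpha j}.$$
Given $\kappa>0$, fix an integer $q>2\kappa^{-1}\log\lambda$ and put $n=q(2m+2)$. For large $m$, all the points $x_w$ lie in $S_n(\alpha,e^{-\kappa n})$, whatever the Riemannian metric. Letting $\gamma_m$ decrease to $\alpha$, we obtain
$${\rm gr}_1(S_n(\alpha,e^{-\kappa n}))\ge\frac{h_*}q-\alpha.$$
The integer $q$ does not depend on $\alpha$, so the limit as $\alpha\to0$ is positive. On the other hand, $P(1)\le0$ by (R). ∎
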